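\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sh}{\mathord}{mcy}{"58}

\def\Q{\mathbf{Q}}
\def\Z{\mathbf{Z}}
\def\F{\mathbf{F}}
\def\cP{\mathcal{P}}
\def\cD{\mathcal{D}}
\def\cS{\mathcal{S}}
\def\q{\mathfrak{q}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\res}{res}

\title[Shafarevich-Tate groups over a quadratic field]
{Growth of Shafarevich-Tate groups over a quadratic field by $2$-descent}
\author{Claude}
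\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that an elliptic curve $E/\Q$ has no rational point of order $2$, and
that $K$ is a quadratic field not contained in $\Q(E[2])$. A theorem of M.~Yu
says that $\dim\Sh(E^d/K)[2]-\dim\Sh(E^d/\Q)[2]$ takes arbitrarily large values
on the quadratic twists of $E$. We give a short proof from $2$-descent and the
Chebotarev density theorem. It needs no modularity, no nonvanishing of central
$L$-values, and no local or global duality theorem.
\end{abstract}

\maketitle

\section{Introduction}

For an elliptic curve $E$ over a number field $F$, the \emph{Shafarevich-Tate
group} $\Sh(E/F)$ consists of the classes in $H^1(F,E)$ that vanish over every
completion of $F$. Its $2$-torsion is tied to the Mordell-Weil rank and to the
finite group $\Sel_2(E/F)$ by the descent formula
\begin{equation}\label{descent}
\dim\Sel_2(E/F)=\rk E(F)+\dim E(F)[2]+\dim\Sh(E/F)[2].
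\end{equation}
All dimensions in this paper are over $\F_2$.

The first examples of arbitrarily large Shafarevich-Tate groups are due to
Cassels \cite{Cassels}. Rohrlich, in the appendix to \cite{HL}, obtained large
$2$-torsion over $\Q$ within a family of quadratic twists. Matsuno
\cite{Matsuno} fixed a cyclic field of prime degree $p$ and found curves over
$\Q$ whose Shafarevich-Tate groups over that field have large $p$-torsion. For
$p=2$, Yu \cite{Yu} showed that the twists of a single curve are enough.

Fix a quadratic field $K=\Q(\sqrt D)$, with $D$ a squarefree integer, and let
$E^d$ denote the twist of $E$ by $d$. Our purpose is to give a simpler proof of
Yu's result.

\begin{thm}[{\cite[Theorem 1.1]{Yu}}]\label{main}
Suppose that $E/\Q$ is an elliptic curve with $E(\Q)[2]=0$, and that
$K\neq\Q(\sqrt\Delta)$, where $\Delta$ is the discriminant of a model of $E$.
Given $r>0$, the inequality
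$$
\dim\Sh(E^d/K)[2]-\dim\Sh(E^d/\Q)[2]>r
$$
holds for infinitely many quadratic twists $E^d/\Q$.
\end{thm}

In fact we construct primes $q_1,q_2,\dots$ such that for $d=q_1\cdots q_n$ the
left side is at least $2n-O(1)$, while $\rk E^d(K)$ and $\dim\Sh(E^d/\Q)[2]$
stay bounded.

\begin{rem}
The proof in \cite{Yu} treats $E^d$ and $E^{dD}$ by different methods. The
Selmer group of $E^d/\Q$ is bounded using Poitou-Tate duality, results from
three earlier papers of Yu, and auxiliary twisting primes. A further twist then
gives $E^{dD}/\Q$ rank zero. That step rests on modularity, the nonvanishing
theorem of Hoffstein and Luo \cite{HL}, and Kolyvagin's theorem \cite{Koly}.
Here one counting argument, Lemma \ref{count}, serves for both curves and
replaces all of these inputs. The lower bound over $K$, which \cite{Yu} deduces
from \cite{Matsuno}, is obtained by writing down the classes.
\end{rem}

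\begin{rem}
Morgan and Paterson \cite{MP} proved that if $K\cap\Q(E[2])=\Q$, then
$\dim\Sel_2(E^d/K)$ exceeds any given bound for $100\%$ of $d$. For certain
curves with full rational $2$-torsion they also found the distribution of
$\dim\Sh(E^d/K)[2]$. To reach Theorem \ref{main} along these lines one needs
statistical control of Selmer groups over $\Q$, of the kind given by the deep
work of Smith \cite{Smith}. Recently Kim and Yu \cite{KY} used the Cassels-Tate
pairing to show that $\Sh[2]$ is unbounded among the quadratic twists of any
elliptic curve over any number field. Over $K$, their theorem allows twists by
arbitrary elements of $K^\times$, and it makes no comparison with $\Q$.
\end{rem}

\subsection{Outline of the proof}
We twist only by primes that split completely in $\Q(E[2])$ and are inert in
$K$. There are two steps.
\begin{enumerate}
\item
If $d$ is a product of $n$ distinct such primes, then
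$\dim\Sel_2(E^d/K)\ge 2n-O(1)$ (Proposition \ref{lower}).
\item
The primes can be chosen one at a time so that $\Sel_2(E^d/\Q)$ and
$\Sel_2(E^{dD}/\Q)$ both stay bounded (Proposition \ref{upper}).
\end{enumerate}
The theorem then follows from \eqref{descent}.

This set of primes, and the plan of making the Selmer group large over $K$ but
small over $\Q$, come from \cite{Yu}. The growth in (i) goes back to Kramer
\cite{Kramer}; see also \cite{Matsuno} and \cite[\S4]{MP}. Step (ii) follows the
method of Mazur and Rubin \cite[Proposition 3.3, Lemmas 3.5 and 3.6]{MR}, who
select a twisting prime by the values of Selmer classes at its Frobenius. Under
other hypotheses, and with other primes, they also handle two twists at once
\cite[Proposition 5.1]{MR}. What shortens the argument here is that we never
have to compute or lower a Selmer rank. We only keep a large one from growing,
and this needs no duality.

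\section{Selmer groups over $K$}

From now on $E$ and $K$ are as in Theorem \ref{main}. Put $M=\Q(E[2])$ and
$\Gamma=\Gal(M/\Q)\subseteq S_3$. The $2$-division cubic of $E$ is irreducible
over $\Q$, hence also over $K$. Thus $E(K)[2]=0$, and $\Gamma$ contains the
group $A_3$, which permutes the nonzero points of $E[2]$ cyclically. The only
possible quadratic subfield of $M$ is $\Q(\sqrt\Delta)$, so $M\cap K=\Q$.

Let $k$ be a field of characteristic $0$, with absolute Galois group $G_k$. For
$b\in k^\times$, define $\chi_b:G_k\to\F_2$ by
$\sigma\sqrt b=(-1)^{\chi_b(\sigma)}\sqrt b$. The twist $E^d$ comes with an
isomorphism $\phi:E\to E^d$ over $\Q(\sqrt d)$ satisfying
\begin{equation}\label{twist}
\sigma\phi(R)=(-1)^{\chi_d(\sigma)}\phi(\sigma R).
\end{equation}
We use $\phi$ to identify the Galois modules $E[2]$ and $E^d[2]$.

\begin{defn}
Let $\alpha_k(d)\subseteq H^1(k,E[2])$ be the image of $E^d(k)/2E^d(k)$ under
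the Kummer map. It depends only on the class of $d$ in $k^\times/(k^\times)^2$.
We abbreviate $\alpha_{\Q_p}(d)$ to $\alpha_p(d)$. For a number field $F$, the
group $\Sel_2(E^d/F)$ consists of the classes in $H^1(F,E[2])$ that restrict
into $\alpha_k(d)$ for every completion $k$ of $F$.
\end{defn}

We recall two standard local facts. A class is \emph{unramified} if its
restriction to the inertia group is zero.

\begin{lem}\label{standard}
Let $k$ be a finite extension of $\Q_p$, with $p$ odd.
\begin{enumerate}
\item
$\dim\alpha_k(d)=\dim E(k)[2]\le 2$.
\item
If $E^d$ has good reduction over $k$, then inertia acts trivially on $E^d[4]$,
and $\alpha_k(d)$ is the group of unramified classes.
\end{enumerate}
\end{lem}

\begin{proof}
See \cite[Lemma 2.2 and its proof]{MR} and
\cite[Proposition VII.4.1]{Silverman}.
\end{proof}

\begin{defn}
Fix a finite set $S$ of places of $\Q$ containing $\infty$, the primes dividing
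$2D$, and the primes of bad reduction of $E$. Take it large enough that the ring
of $S$-integers of $M$ is a principal ideal domain. Put
$$
c:=\sum_{v\in S}\dim H^1(\Q_v,E[2])<\infty .
$$
Let $\cP$ be the set of primes outside $S$ that split completely in $M$ and are
inert in $K$. Let $\cD$ be the set of products of distinct primes of $\cP$,
including $1$.
\end{defn}

Note that $MK/\Q$ is unramified outside $S$.

\begin{lem}\label{local}
Let $q$ be a prime factor of $d\in\cD$, and let $k=\Q_q(\sqrt D)$ be the
completion of $K$ at $q$. Then restriction maps all of $H^1(\Q_q,E[2])$ into
$\alpha_k(d)$.
\end{lem}

\begin{proof}
Since $q$ splits completely in $M$, a class in $H^1(\Q_q,E[2])$ is a
homomorphism $x:G_{\Q_q}\to E[2]$. The nonsquare unit $D$ and the uniformizer
$d$ generate $\Q_q^\times/(\Q_q^\times)^2$, so $x$ vanishes on
$G_{k(\sqrt d)}$. Therefore $x|_{G_k}=\chi_d\cdot P$ for some $P\in E[2]$.

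Choose $R\in E[4]$ with $2R=P$. Inertia at $q$ acts trivially on $E[4]$, and
Frobenius acts by a matrix of the form $1+2A$, whose square is $1$ modulo $4$.
As $k/\Q_q$ is unramified of degree $2$, we get $R\in E(k)$. Now \eqref{twist}
gives
$$
\sigma\phi(R)-\phi(R)=\chi_d(\sigma)\phi(P)\qquad(\sigma\in G_k).
$$
So $x|_{G_k}$ is the Kummer class of the point $\phi(P)\in E^d(k)$.
\end{proof}

\begin{prop}\label{lower}
If $d\in\cD$ has $n$ prime factors, then $\dim\Sel_2(E^d/K)\ge 2n-c$.
\end{prop}

\begin{proof}
For each $q\mid d$, choose a prime $\q$ of $M$ above $q$ and a generator $\pi$
of $\q$ in the ring of $S$-integers of $M$. For $P\in E[2]$, let
$x_{q,P}\in H^1(\Q,E[2])$ be the corestriction of
$\chi_\pi\cdot P\in H^1(M,E[2])$. Corestriction followed by restriction is the
sum of the $\Gamma$-conjugates, so
$$
x_{q,P}|_{G_M}=\sum_{g\in\Gamma}\chi_{g\pi}\cdot gP .
$$
Inertia groups at primes outside $S$ lie in $G_M$, and away from $S$ the
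character $\chi_{g\pi}$ is ramified exactly at $g\q$. The primes $g\q$ are
distinct, because $q$ splits completely. Hence $x_{q,P}$ is unramified outside
$S\cup\{q\}$. On an inertia group above $\q$ it equals $\chi_\pi\cdot P$, which
is nonzero there if $P\ne0$. It follows that, as $q$ runs over the prime factors
of $d$ and $P$ over a basis of $E[2]$, the $2n$ classes $x_{q,P}$ are linearly
independent.

In their span, let $V$ be the subspace of classes that vanish over $\Q_v$ for
all $v\in S$. Then $\dim V\ge 2n-c$. Restriction $V\to H^1(K,E[2])$ is
injective, since its kernel lies in $H^1(K/\Q,E(K)[2])=0$. A class in the image
satisfies the local conditions of $E^d/K$: above $S$ because it vanishes there,
above $d$ by Lemma \ref{local}, and elsewhere by Lemma \ref{standard}(ii).
\end{proof}

\section{Selmer groups over $\Q$}

Write $\res_p:H^1(\Q,E[2])\to H^1(\Q_p,E[2])$ for restriction at a prime $p$.

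\begin{lem}\label{count}
Let $d\in\cD$, and let $X_1,X_2$ be finite subspaces of $H^1(\Q,E[2])$. There is
a prime $q\in\cP$ with $q\equiv1\pmod d$ such that, for $i=1,2$,
$$
\dim X_i\ge4\quad\Longrightarrow\quad\dim\res_q(X_i)\ge2 .
$$
\end{lem}

\begin{proof}
Put $L=M(\mu_d)$. No prime ramifies in both $MK$ and $\Q(\mu_d)$, so these
Galois extensions of $\Q$ are linearly disjoint. Hence $K\not\subseteq L$ and
$\Gal(L/\Q)=\Gamma\times(\Z/d\Z)^\times$.

We claim that every nonzero $x\in H^1(\Q,E[2])$ restricts to a \emph{surjective}
homomorphism $G_L\to E[2]$. The normal subgroup $A_3$ of $\Gal(L/\Q)$ has odd
order and fixes no nonzero point of $E[2]$, so $H^1(L/\Q,E[2])=0$ by
inflation-restriction. Thus $x|_{G_L}\neq0$. Its image is a $\Gamma$-stable
subgroup of $E[2]$, and the claim follows.

Choose a finite Galois extension $N/\Q$ containing $LK$ such that all classes in
$X_1\cup X_2$ vanish on $G_N$, and put $G=\Gal(N/L)$. For $\sigma\in G$,
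consider the subspace
$$
X_i(\sigma):=\{x(\sigma):x\in X_i\}\subseteq E[2].
$$
If it is proper, it is killed by one of the three nonzero linear forms
$\lambda:E[2]\to\F_2$. For each $\lambda$, the claim shows that
$x\mapsto\lambda\circ x$ embeds $X_i$ in $\Hom(G,\F_2)$. So the $\sigma$ with
$\lambda(X_i(\sigma))=0$ form a subgroup of index $|X_i|$. If $\dim X_i\ge4$, we
conclude that $X_i(\sigma)\ne E[2]$ for at most $3/16$ of the elements of $G$.
Exactly half of the elements of $G$ act trivially on $K$. Since
$$
\frac3{16}+\frac3{16}+\frac12<1,
$$
some $\sigma\in G$ acts nontrivially on $K$ and has $X_i(\sigma)=E[2]$ for each
$i$ with $\dim X_i\ge4$.

By the Chebotarev density theorem, $\sigma$ is the Frobenius element in
$\Gal(N/\Q)$ of a prime above some $q\notin S$ that is unramified in $N$. Then
$q$ splits completely in $L$ and is inert in $K$, so $q\in\cP$ and
$q\equiv1\pmod d$. Finally, the map $x\mapsto x(\sigma)$ on $X_i$ factors
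through $\res_q$, so $\dim\res_q(X_i)\ge\dim X_i(\sigma)$.
\end{proof}

Twisting by $q$ may change the local conditions at $S$, so we drop them.

\begin{defn}
For a squarefree integer $e$, put
$$
\cS(e):=\{x\in H^1(\Q,E[2]):\res_p(x)\in\alpha_p(e)
\text{ for all primes }p\notin S\}.
$$
This space contains $\Sel_2(E^e/\Q)$ with codimension at most $c$, so it is
finite. Put
$$
a:=\max\{5,\ \dim\cS(1),\ \dim\cS(D)\}.
$$
\end{defn}

\begin{prop}\label{upper}
There are distinct primes $q_1,q_2,\ldots\in\cP$ such that, for every $n\ge0$,
the product $d=q_1\cdots q_n$ satisfies
$$
\dim\cS(d)\le a\qquad\text{and}\qquad\dim\cS(dD)\le a .
$$
\end{prop}

\begin{proof}
The bounds hold for $n=0$. Suppose that they hold for $d=q_1\cdots q_n$. Let
$q=q_{n+1}$ be the prime given by Lemma \ref{count} for $X_1=\cS(d)$ and
$X_2=\cS(dD)$. It does not divide $d$, since $q\equiv 1\pmod d$.

Let $e\in\{d,dD\}$. For every prime $p\notin S\cup\{q\}$ we have
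$\alpha_p(eq)=\alpha_p(e)$. Indeed, if $p\mid d$ then $q$ is a square in $\Q_p$,
and if $p\nmid d$ then Lemma \ref{standard}(ii) applies to both twists. Hence
$\res_q$ has the same kernel on $\cS(eq)$ as on $\cS(e)$. The image
$\res_q(\cS(eq))$ lies in $\alpha_q(eq)$, which has dimension at most $2$ by
Lemma \ref{standard}(i). Therefore
$$
\dim\cS(eq)\le\dim\cS(e)-\dim\res_q(\cS(e))+2 .
$$
If $\dim\cS(e)\ge4$, the right side is at most $\dim\cS(e)\le a$ by the choice
of $q$. Otherwise it is at most $3+2\le a$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $d=q_1\cdots q_n$ be as in Proposition \ref{upper}. Then
$\dim\Sel_2(E^d/\Q)\le a$ and $\rk E^{dD}(\Q)\le\dim\Sel_2(E^{dD}/\Q)\le a$.
Splitting $E^d(K)\otimes\Q$ into eigenspaces for $\Gal(K/\Q)$ gives
$$
\rk E^d(K)=\rk E^d(\Q)+\rk E^{dD}(\Q).
$$
Apply \eqref{descent} to $E^d$ over $K$ and over $\Q$, and subtract. Using
$E^d(K)[2]=0$ and Proposition \ref{lower}, we obtain
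\begin{align*}
\dim\Sh(E^d/K)[2]&-\dim\Sh(E^d/\Q)[2]\\
&=\dim\Sel_2(E^d/K)-\dim\Sel_2(E^d/\Q)-\rk E^{dD}(\Q)\\
&\ge 2n-c-2a .
\end{align*}
The constants $a$ and $c$ do not depend on $n$, so the difference tends to
infinity with $n$. In particular it exceeds $r$ for infinitely many pairwise
non-isomorphic twists $E^d$. \qed

\begin{rem}
By \eqref{descent}, these twists also satisfy $\dim\Sh(E^d/\Q)[2]\le a$ and
$\rk E^d(K)\le2a$.
\end{rem}

\begin{thebibliography}{10}

\bibitem{Cassels}
J.~W.~S. Cassels.
\newblock Arithmetic on curves of genus $1$. VI. The Tate-\v Safarevi\v c group
can be arbitrarily large.
\newblock {\em J. Reine Angew. Math.}, 214/215:65--70, 1964.

\bibitem{HL}
J.~Hoffstein and W.~Luo.
\newblock Nonvanishing of $L$-series and the combinatorial sieve.
\newblock {\em Math. Res. Lett.}, 4:435--444, 1997.
\newblock With an appendix by D.~E. Rohrlich.

\bibitem{KY}
M.~Kim and M.~Yu.
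\newblock Growth of Tate-Shafarevich groups under quadratic twists.
\newblock arXiv:2612.30264, 2026.

\bibitem{Koly}
V.~A. Kolyvagin.
\newblock Finiteness of $E(\Q)$ and $\Sh(E,\Q)$ for a subclass of Weil curves.
\newblock {\em Izv. Akad. Nauk SSSR Ser. Mat.}, 52:522--540, 1988.

\bibitem{Kramer}
K.~Kramer.
\newblock Arithmetic of elliptic curves upon quadratic extension.
\newblock {\em Trans. Amer. Math. Soc.}, 264:121--135, 1981.

\bibitem{Matsuno}
K.~Matsuno.
\newblock Elliptic curves with large Tate-Shafarevich groups over a number
field.
\newblock {\em Math. Res. Lett.}, 16:449--461, 2009.

\bibitem{MR}
B.~Mazur and K.~Rubin.
\newblock Ranks of twists of elliptic curves and Hilbert's tenth problem.
\newblock {\em Invent. Math.}, 181:541--575, 2010.

\bibitem{MP}
A.~Morgan and R.~Paterson.
\newblock On $2$-Selmer groups of twists after quadratic extension.
\newblock {\em J. Lond. Math. Soc. (2)}, 105, 2022.
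\newblock arXiv:2011.04374.

\bibitem{Silverman}
J.~H. Silverman.
\newblock {\em The arithmetic of elliptic curves}, volume 106 of {\em Graduate
Texts in Mathematics}.
\newblock Springer-Verlag, New York, 1986.

\bibitem{Smith}
A.~Smith.
\newblock The distribution of $\ell^\infty$-Selmer groups in degree $\ell$ twist
families I, II.
\newblock {\em J. Amer. Math. Soc.}, 2026.

\bibitem{Yu}
M.~Yu.
\newblock Large Shafarevich-Tate groups over quadratic number fields.
\newblock arXiv:1801.10536, 2018.

\end{thebibliography}

\end{document}
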